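\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,dsfont}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
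\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The adaptivity gap of stochastic probing with subadditive objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest adaptivity gap in stochastic probing with $n$ independent elements and a monotone subadditive
objective is of order $(\log n)^2/\log\log n$. This order is attained by XOS functions and by monotone norms, already
under a cardinality constraint. The previous bounds were of order $\log n/\log\log n$ from below and, for subadditive
functions, $(\log n)^3$ from above. Our upper estimate uses the representation of a strategy by independent
choices made in advance.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent nonnegative random variables with known distributions, and let $\calC$ be a nonempty
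family of sequences of distinct elements of $[n]=\{1,\ldots,n\}$ which is closed under taking prefixes. A Borel function
$F:[0,\infty)^n\to[0,\infty)$ is called an \emph{objective} if it is nondecreasing in each coordinate, $F(0)=0$, and
\[
	F(u+v)\leq F(u)+F(v),\qquad\text{for all } u,v\in[0,\infty)^n.
\]
A \emph{strategy} probes elements one at a time. Probing $i$ reveals $X_i$, each decision is a measurable function of the
values revealed so far, and the sequence of probes has to stay in $\calC$. If $P$ is the set of probed elements, then the
reward is $F(X_P)$, where $X_P$ is the vector $(X_1,\ldots,X_n)$ with the coordinates outside $P$ replaced by zero. Let
$\Ad$ be the supremum of $\EE F(X_P)$ over all strategies, and let $\NA$ be its maximum over \emph{non-adaptive}
strategies, that is, over fixed sequences from $\calC$. Randomization changes neither quantity. The ratio $\Ad/\NA$ is the
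\emph{adaptivity gap}. We denote by $\Gamma(n,r)$ its supremum over all instances with $n$ elements in which
$0<\NA<\infty$ and the sequences in $\calC$ have length at most $r$.

There are two model examples of objectives. The first is a monotone norm. The second is
$F(u)=f(\{i:u_i>0\})$, where the $X_i$ are Bernoulli variables and $f$ is a \emph{monotone subadditive} set function, that is
\[
	f(\emptyset)=0,\qquad f(G)\leq f(G\cup H)\leq f(G)+f(H).
\]
A set function is called \emph{XOS} if it is a maximum of additive functions with nonnegative coefficients. The simplest
constraint is a \emph{cardinality constraint}, which only limits the number of probes.

Adaptivity gaps have been studied since the work of Dean, Goemans and Vondr\'ak \cite{DGV}, because an optimal strategy
may be a decision tree of exponential size, while a non-adaptive one is a single list. For monotone submodular
functions the gap is bounded \cite{GNS}, and its largest value is $2$, see \cite{BSZ}. For XOS functions, Gupta,
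Nagarajan and Singla \cite{GNS} found an example with a gap of order $\log n/\log\log n$. They asked whether the gap is
polylogarithmic in $n$ for all monotone subadditive functions, and the same question for monotone norms appears in
\cite{KMS}. Li, Liu and Zhang \cite{LLZ} answered both questions affirmatively. They obtained the bounds
\[
	O\Big(\frac{\log r\,\log n}{\log\log n}\Big)\quad\text{for monotone norms},
	\qquad
	O\big((\log n)^3\big)\quad\text{for subadditive set functions},
\]
and showed that the example from \cite{GNS} is optimal among XOS functions with coefficients in $\{0,1\}$. To our
knowledge, no example with a gap of larger order than $\log n/\log\log n$ has been found, and the true order has remained
open for XOS functions, for norms and for subadditive functions. The goal of this article is to determine it in all three
cases.

We work on a product space, as in a construction of Rzeszut and Trojan \cite{RT}. Let $(\calF_t:0\leq t\leq T)$ be a filtration in a
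discrete probability space $\Omega$, with $\calF_0$ trivial. In \emph{every} atom of $\calF_{t-1}$ choose an atom of
$\calF_t$ according to the conditional probability, all choices being independent, and let $x_t$ be the resulting random
map. Most of the choices are never used, but the maps $x_1,\ldots,x_T$ are independent and
$x_t\circ\cdots\circ x_1(\Omega)$ is a correctly distributed atom of $\calF_t$. Hence the filtration is realized on a
product space
\[
	(S,\calS,\mu)=\bigotimes_{t=1}^T(S_t,\calS_t,\mu_t).
\]
In contrast with the earlier representation of Montgomery-Smith \cite{MS}, one model serves all adapted sequences at once.
Each of them is decoupled by taking its last argument from an independent copy $y$ of $x$.

Let us fix any such product of probability spaces, not necessarily discrete, a finite set $V$, and a point
$\partial\notin V$. Given measurable maps $\xi_t:S_1\times\cdots\times S_t\to V\cup\{\partial\}$, we put
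\[
	\eta_t(x,y)=\xi_t(x_1,\ldots,x_{t-1},y_t),\qquad
	R=\{\xi_1,\ldots,\xi_T\}\cap V,\qquad
	R'=\{\eta_1,\ldots,\eta_T\}\cap V.
\]
These are random objects on $S\times S$ equipped with $\PP=\mu\otimes\mu$. We write
\[
	\kappa_n=\frac{\log n}{\log\log n},\qquad n\geq16.
\]
\begin{main_theorem}
	\label{thm:A}
	Let $n\geq16$, $|V|\leq n$ and $1\leq T\leq n$. Then for every monotone subadditive function $f$ on the subsets of $V$,
	\[
		\EE f(R)\leq 88\,\kappa_n\log(eT)\,\EE f(R').
	\]
\end{main_theorem}

For concave functions of sums of nonnegative variables such a comparison holds with an absolute constant, see
\cite[Theorem 5.2.1]{KW}. For general norms it does not, since decoupling fails in $c_0$, see \cite{CV} and the references
therein. Decoupling has been applied to probing in \cite{KMS}.

In the main step of the proof we run a greedy selection along the path $x$, and pay for its dependence on the future by a
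union bound over short descriptions of its output. This idea comes from \cite{LLZ}, and Lemma \ref{lem:greedy} below may
be viewed as a conditional version of their estimate for coefficients in $\{0,1\}$. On the product space we can reveal $x$
forwards in time, for exponentially many adapted sequences simultaneously, and then reveal $y$ backwards. The resulting
estimate is strong enough to be used at all scales of a covering argument. We thereby avoid approximating $f$ by an XOS
function, which would cost another logarithm.

Our main result is the following.
\begin{main_theorem}
	\label{thm:B}
	For all $n\geq16$ and $1\leq r\leq n$,
	\begin{equation}
		\label{eq:upper}
		\Gamma(n,r)\leq180\,\kappa_n\log(er).
	\end{equation}
	There is $c>0$ such that for all sufficiently large $n$ and $(\log_2n)^6\leq r\leq n$,
	\begin{equation}
		\label{eq:lower}
		\Gamma(n,r)\geq c\,\kappa_n\log r.
	\end{equation}
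	The bound \eqref{eq:lower} is attained with Bernoulli variables, a cardinality constraint, and either an XOS function
	or a monotone norm. In particular, for XOS functions, for monotone norms and for monotone subadditive functions, the
	largest adaptivity gap with $n$ elements is of order
	\[
		\frac{(\log n)^2}{\log\log n}.
	\]
\end{main_theorem}

Thus the gap need not be $O(\log n)$, and the bound of \cite{LLZ} for norms is optimal. Random choices produce the
example. We attach an independent random symbol to every atom of a filtration, and name the elements probed at a given step
after the symbols of several earlier atoms. With a single symbol this is a random tree code in the sense of Schulman
\cite{Sch}; codes of this kind with short lists of candidates appear in \cite{BE}. The additional factor $\log r$ comes
from combining symbols that look at geometrically shorter parts of the past.

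We do not determine the order of $\Gamma(n,r)$ for $r<(\log_2n)^6$, and we do not consider the complexity of finding a good
non-adaptive strategy.

\subsection*{Notation}
By $\log$ we denote the natural logarithm, and by $e_i$ the $i$-th vector of the standard basis. For a sequence $z$ we write
$z_{\leq s}=(z_1,\ldots,z_s)$ and $z_{<s}=z_{\leq s-1}$. Observe that $\log\log n\geq1$, $\kappa_n\geq1$ and
$\kappa_{n^2}\leq2\kappa_n$ for $n\geq16$.

\section{Decoupling of random sets}
This section contains the proof of Theorem \ref{thm:A}. We abbreviate $\kappa=\kappa_n$ and
$R_t=\{\xi_1,\ldots,\xi_t\}\cap V$, so that $R_0=\emptyset$ and $R_T=R$.

The simplest case is that of hitting a fixed set. It is well known, see \cite[Lemma 1]{Hit}, and we include the short proof.
\begin{lemma}
	\label{lem:hit}
	For every $Q\subset V$ we have $\PP(R\cap Q\neq\emptyset)\leq2\,\PP(R'\cap Q\neq\emptyset)$.
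\end{lemma}
\begin{proof}
	Let $\rho$ be the first $t$ such that $\xi_t\in Q$ or $\eta_t\in Q$, and $\rho=\infty$ if there is none. The event
	$\{\rho\geq t\}$ depends only on $x_{<t}$ and $y_{<t}$. Thus
	$\PP(\rho\geq t,\ \xi_t\in Q)=\PP(\rho\geq t,\ \eta_t\in Q)$, and
	\[
		\PP(\rho\leq T)\leq2\sum_{t=1}^T\PP(\rho\geq t,\ \eta_t\in Q).
	\]
	The events in the last sum are disjoint and contained in $\{R'\cap Q\neq\emptyset\}$.
\end{proof}

Next, we consider large intersections with the members of an arbitrary family. What matters is that the exceptional set
below does not depend on the size of the family.
\begin{lemma}
	\label{lem:greedy}
	Let $Q\subset V$, let $\calW$ be a nonempty family of subsets of $Q$, and let $b$ be a positive integer. There is a
	measurable set $E\subset S$ with
	\[
		\mu(E)\leq n^{-3b}\log n\cdot\PP(R\cap Q\neq\emptyset)
	\]
	such that if $x\notin E$ and $\max_{W\in\calW}|W\cap R(x)|\geq11\kappa b$, then
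	\[
		\mu\Big(y:\max_{W\in\calW}|W\cap R'(x,y)|\geq b\Big)\geq\frac34.
	\]
\end{lemma}
\begin{proof}
	We call a set $B$ \emph{admissible} if it is contained in a member of $\calW$. For admissible $B$ and any
	$G\subset V$, let
	\[
		g(G,B)=\max\big\{|W\cap G|:B\subset W\in\calW\big\},
	\]
	and
	\[
		U_t(B)=\big\{v\in Q\setminus B: B\cup\{v\}\text{ is admissible and }g(R_{t-1},B\cup\{v\})=g(R_{t-1},B)\big\}.
	\]
	The set $U_t(B)$ depends only on $x_{<t}$, and so does the number
	\[
		p_t(B)=\mu_t\big(s:\xi_t(x_{<t},s)\in U_t(B)\big).
	\]
	Observe that
	\begin{equation}
		\label{eq:step}
		g(R_t,B)-g(R_{t-1},B)\leq\ind{\{\xi_t\in U_t(B)\}}+\ind{\{\xi_t\in B\setminus R_{t-1}\}}.
	\end{equation}
	Indeed, the left-hand side is $0$ or $1$. In the latter case, let $W$ attain the maximum defining $g(R_t,B)$. Then
	$\xi_t\in W\setminus R_{t-1}$ and $|W\cap R_{t-1}|=g(R_{t-1},B)$. Hence either $\xi_t\in B$, or $W$ shows that
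	$\xi_t\in U_t(B)$.

	First we reveal $x$. By a \emph{chain} we mean a deterministic sequence
	$\mathbf{B}=(B_0\supset B_1\supset\cdots\supset B_T=\emptyset)$ of admissible sets with $|B_0|<b$ and
	$|B_{t-1}\setminus B_t|\leq1$. A chain is determined by fewer than $b$ pairs $(t,v)\in[T]\times V$, so there are at
	most $(n^2+1)^{b-1}\leq n^{3b}$ chains. For each of them we set
	\[
		a_t(\mathbf{B})=\sum_{s=1}^t\ind{\{\xi_s\in U_s(B_s)\}},\qquad
		\Lambda_t(\mathbf{B})=\sum_{s=1}^tp_s(B_s),\qquad
		Z_t(\mathbf{B})=\theta^{a_t(\mathbf{B})}e^{-(\theta-1)\Lambda_t(\mathbf{B})},
	\]
	where $\theta=\log n$. Since $1+(\theta-1)p\leq e^{(\theta-1)p}$, the sequence $Z_t(\mathbf{B})$ is a supermartingale
	with respect to the filtration generated by $x_{\leq t}$. Let $\sigma$ be the first $t$ with $\xi_t\in Q$. As
	$U_s(B_s)\subset Q$, we have $Z_t(\mathbf{B})\leq\theta$ on $\{\sigma=t\}$. Therefore
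	\[
		\EE\big[Z_T(\mathbf{B})\ind{\{\sigma\leq T\}}\big]\leq\theta\,\PP(\sigma\leq T).
	\]
	By Markov's inequality and the union bound, the set
	\[
		E=\big\{\sigma\leq T\text{ and }Z_T(\mathbf{B})>n^{6b}\text{ for some chain }\mathbf{B}\big\}
	\]
	satisfies the required estimate.

	Now fix $x\notin E$ with $g(R,\emptyset)\geq11\kappa b$. Then $\sigma\leq T$, and taking logarithms we get
	\begin{equation}
		\label{eq:chains}
		a_T(\mathbf{B})\leq\kappa\big(6b+\Lambda_T(\mathbf{B})\big),\qquad\text{for every chain }\mathbf{B}.
	\end{equation}
	We reveal $y$ backwards. Let $B_T=\emptyset$, and for $t=T,\ldots,1$ define
	\[
		B_{t-1}=
		\begin{cases}
			B_t\cup\{\eta_t\}&\text{if }|B_t|<b\text{ and }\eta_t\in U_t(B_t),\\
			B_t&\text{otherwise.}
		\end{cases}
	\]
	All these sets are admissible and contained in $R'$. It is thus enough to show that $\mu(y:|B_0|<b)\leq1/4$.

	Suppose that $|B_0|<b$, so that $\mathbf{B}=(B_t)$ is a chain. By construction
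	$g(R_{t-1},B_{t-1})=g(R_{t-1},B_t)$, and $g(R_0,B_0)=0$. Hence, by \eqref{eq:step},
	\[
		11\kappa b\leq g(R_T,B_T)=\sum_{t=1}^T\big(g(R_t,B_t)-g(R_{t-1},B_t)\big)\leq a_T(\mathbf{B})+b,
	\]
	because the elements $\xi_t\in B_t\setminus R_{t-1}$ are distinct and belong to $B_0$. Together with
	\eqref{eq:chains}, this gives $\Lambda_T(\mathbf{B})\geq4b$. We have shown that
	\begin{equation}
		\label{eq:comp}
		\sum_{t=1}^T\ind{\{|B_t|<b\}}\,p_t(B_t)\geq4b\qquad\text{whenever }|B_0|<b.
	\end{equation}
	On the other hand, with $x$ fixed, $B_t$ depends only on $y_{t+1},\ldots,y_T$, while $\eta_t$ depends only on $y_t$.
	Consequently,
	\[
		\int_S\sum_{t=1}^T\ind{\{|B_t|<b\}}\,p_t(B_t)\,\mu({\rm d}y)=\int_S|B_0|\,\mu({\rm d}y)\leq b.
	\]
	The lemma follows from \eqref{eq:comp} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
	Fix $\tau>0$, and call a set $G\subset V$ \emph{cheap} if $f(G)\leq\tau$. Let
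	\[
		Q=\big\{v\in V:f(\{v\})>\tau/n\big\}.
	\]
	By subadditivity, $V\setminus Q$ is cheap. For $b\geq1$, let $\calW_b$ consist of those $W\subset Q$ which have no cheap
	subset with exactly $b$ elements. This family contains the empty set. Let $E$ be the union over $b\geq1$ of the sets
	given by Lemma \ref{lem:greedy} for $\calW_b$ and $b$. By Lemma \ref{lem:hit} and the monotonicity of $f$,
	\[
		\mu(E)\leq n^{-2}\,\PP(R\cap Q\neq\emptyset)\leq2n^{-2}\,\PP\big(f(R')>\tau/n\big).
	\]
	We need two more exceptional sets,
	\[
		E'=\big\{x:\mu\big(y:f(R'(x,y))>\tau\big)\geq\tfrac34\big\},\qquad
		E''=\big\{x:f(\{v\})>\tau\text{ for some }v\in R(x)\big\}.
	\]
	Markov's inequality and Lemma \ref{lem:hit} give
	\[
		\mu(E')\leq\tfrac43\,\PP\big(f(R')>\tau\big),\qquad\mu(E'')\leq2\,\PP\big(f(R')>\tau\big).
	\]
	Let us fix $x\notin E\cup E'\cup E''$.
	\begin{claim}
		\label{clm:cheap}
		Every $W\subset R(x)\cap Q$ with $|W|\geq11\kappa$ has a cheap subset with at least $|W|/(22\kappa)$ elements.
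	\end{claim}
	To see this, take $b=\lfloor|W|/(11\kappa)\rfloor$, so that $b\geq|W|/(22\kappa)$. If the claim fails for $W$, then
	$W\in\calW_b$. By Lemma \ref{lem:greedy}, for a set of $y$ of measure at least $3/4$, the set $R'(x,y)$ contains $b$
	elements of some member of $\calW_b$. These elements do not form a cheap set, so $f(R'(x,y))>\tau$. Hence $x\in E'$,
	which is a contradiction.

	Starting from $R(x)\cap Q$, we use Claim \ref{clm:cheap} to remove cheap sets for as long as at least $11\kappa$
	elements remain. After $s$ removals at most $Te^{-s/(22\kappa)}$ elements are left, so there are at most
	$22\kappa\log T+1$ removals. Each of the remaining elements is a cheap singleton, because $x\notin E''$. Adding
	$V\setminus Q$, we have covered $R(x)$ by at most
	\[
		22\kappa\log T+11\kappa+2\leq M,\qquad\text{where }M=22\kappa\log(eT),
	\]
	cheap sets. Thus $f(R(x))\leq M\tau$, and so for every $\tau>0$,
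	\[
		\PP\big(f(R)>M\tau\big)\leq\tfrac{10}{3}\,\PP\big(f(R')>\tau\big)+2n^{-2}\,\PP\big(f(R')>\tau/n\big).
	\]
	Integrating in $\tau$, we obtain $\EE f(R)\leq M\big(\tfrac{10}{3}+\tfrac2n\big)\EE f(R')\leq4M\,\EE f(R')$.
\end{proof}

\begin{remark}
	It is essential that each step adds at most one element. Take a prime $q$ with $T^2\leq q\leq2T^2$, let
	$S_t=\mathbb{F}_q$ with the uniform measure, and let step $t$ add the set
	\[
		D_t(x_{\leq t})=\big\{(t,a,x_1+x_2a+\cdots+x_ta^{t-1}):a\in\mathbb{F}_q\big\}
	\]
	to $R$, and the set $D_t(x_{<t},y_t)$ to $R'$. The ground set has at most $4T^5$ elements. For
	$f(G)=\max_z\sum_t|G\cap D_t(z_{\leq t})|$ we have $f(R)=Tq$. The sets $D_t(z_{\leq t})$ and $D_t(x_{<t},y_t)$ share
	fewer than $T$ points unless $z_{\leq t}=(x_{<t},y_t)$. For a given $z$, this equality holds for at most
	$1+|\{t:x_t=y_t\}|$ values of $t$. Hence $\EE f(R')\leq T^2+q+T\leq3q$, and the loss is a power of $|V|$.
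\end{remark}

\section{Upper bound}
We now deduce \eqref{eq:upper} from Theorem \ref{thm:A}. To represent a strategy on a product space, at every step we draw
an outcome for every element, and let the strategy read only the one it asks for.

For $i\in[n]$, define $q_i:(0,1]\to[0,\infty)$ by
\[
	q_i(s)=\inf\{a\geq0:\PP(X_i>a)\leq s\}.
\]
This function is nonincreasing, and under the Lebesgue measure it has the distribution of $X_i$. Let $T=r$, and let each
$S_t$ be $(0,1]^n$ with the Lebesgue measure. Fix a strategy. If at step $t$ it probes the element $i_t=i_t(x_{<t})$, we
give it the answer $q_{i_t}(x_t(i_t))$. No element is probed twice, so the probes and the answers have the same joint
distribution as in the original problem. In the sums below, $t$ runs over the steps made before the strategy stops. We set
\[
	u(x)=\sum_tq_{i_t}\big(x_t(i_t)\big)e_{i_t},\qquad
	u'(x,y)=\sum_tq_{i_t}\big(y_t(i_t)\big)e_{i_t}.
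\]
The expected reward of the strategy is $\EE F(u)$. For fixed $x$, the vector $u'(x,\cdot)$ is distributed as $X_P$ for a
fixed sequence from $\calC$. Therefore
\begin{equation}
	\label{eq:na}
	\EE F(u')\leq\NA.
\end{equation}

Next, we discretize. Let $V=[n]\times[n-1]$, and put
\[
	\xi_t=(i_t,j)\qquad\text{if }\ \frac jn<x_t(i_t)\leq\frac{j+1}{n}\ \text{ for some }j\in[n-1].
\]
If $x_t(i_t)\leq1/n$, or if the strategy has stopped, we put $\xi_t=\partial$. For $G\subset V$, let $f(G)$ be the value of
$F$ at the coordinatewise maximum of the vectors $q_i(j/n)e_i$, $(i,j)\in G$, with $f(\emptyset)=0$. The function $f$ is
monotone and subadditive. Since each $q_i$ is nonincreasing,
\begin{equation}
	\label{eq:split}
	F(u)\leq f(R)+\sum_tY_t,\qquad\text{where }\ 
	Y_t=F\big(q_{i_t}(x_t(i_t))e_{i_t}\big)\ind{\{x_t(i_t)\leq1/n\}}.
\end{equation}

To estimate the first term, let $\tilde y$ be obtained by subtracting $1/n$ modulo $1$ from all coordinates of $y$. If
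$\eta_t=(i_t,j)$, then $\tilde y_t(i_t)\leq j/n$. Thus $f(R'(x,y))\leq F(u'(x,\tilde y))$. The map $y\mapsto\tilde y$
preserves $\mu$, so \eqref{eq:na} gives $\EE f(R')\leq\NA$. By Theorem \ref{thm:A} with $n^2$ in place of $n$,
\begin{equation}
	\label{eq:main}
	\EE f(R)\leq176\,\kappa_n\log(er)\,\NA.
\end{equation}

For the second term, let $Y'_t$ be defined as $Y_t$ with $y_t$ in place of $x_t$, both being zero after the strategy has
stopped. Then $\EE Y_t=\EE Y'_t$. Let $H_t$ be the event that $y_s(i_s)>1/n$ for all steps $s\neq t$ made by the strategy.
Given $x$, it is independent of $y_t$, and its probability is at least $(1-1/n)^{n-1}\geq1/e$. At most one of the variables
$Y'_t\ind{H_t}$ is nonzero, and each of them is bounded by $F(u')$. Hence
\[
	\EE\sum_tY_t\leq e\,\EE\sum_tY'_t\ind{H_t}\leq e\,\EE F(u')\leq e\,\NA.
\]
Combining this with \eqref{eq:split} and \eqref{eq:main}, we arrive at \eqref{eq:upper}.

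\section{Lower bound}
Let us begin with an informal description. In the example from \cite{GNS} the elements are the edges of a tree, and the
objective counts active edges on a single branch. A strategy can follow the active edges down the tree, whereas a list
fixed in advance soon loses them. The depth is limited by the size of the tree. We use a much deeper tree, whose edges
receive short names, and we identify edges with the same name. The levels are grouped into blocks of geometrically growing
length and of equal total weight. A non-adaptive strategy can now profit from coincidences of names, but the names are
chosen so that this happens essentially in boundedly many blocks.

\begin{prop}
	\label{prop:lower}
	For all sufficiently large integers $m$ and all $J\in[m]$, there is an instance with at most $2^{4m}$ Bernoulli
	variables, an XOS objective, and the constraint that at most $J2^Jm^4$ elements be probed, such that
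	\[
		\frac{\Ad}{\NA}\geq\frac{Jm}{400\log_2m}.
	\]
\end{prop}
\begin{proof}
	Throughout the proof, $m$ is larger than a suitable absolute constant. For $j\in[J]$, we set
	\[
		N_j=2^jm^2,\qquad T_j=N_1+\cdots+N_j,\qquad I_j=\{T_{j-1}+1,\ldots,T_j\},
	\]
	where $T_j=0$ for $j\leq0$. Then $T_j<2N_j$, and $T=T_J$ satisfies $T\leq m^22^{m+1}$. A step $t\in I_j$ has the weight
	$w_t=1/N_j$, so each block $I_j$ has total weight one. Let
	\[
		K=m^2,\qquad\ell_0=\lceil2\log_2m\rceil,\qquad
		\eps_\ell=20\cdot2^{-\ell}(\ell+1)^2\,\frac{\log_2m}{m}\quad\text{for }0\leq\ell\leq\ell_0.
	\]
	Since $\sum_{\ell\geq0}2^{-\ell}(\ell+1)^2=12$ and $m^2\leq2^{\ell_0}\leq2m^2$, we have
	\begin{equation}
		\label{eq:eps}
		\sum_{\ell=0}^{\ell_0}\eps_\ell+J\eps_{\ell_0}\leq241\,\frac{\log_2m}{m},
		\qquad\text{and}\qquad\eps_\ell\geq10m^{-3}.
	\end{equation}

	A \emph{word} is an element of $[K]^T$. Given a finite set $\Sigma$, a \emph{site} is an element of
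	$[T]\times\Sigma\times[K]$, and its first coordinate is its step. A \emph{labelling} is a family of maps
	$c_t:[K]^{t-1}\to\Sigma$, $t\in[T]$. At step $t$, a word $z$ passes through the site
	\[
		\gamma_t(z)=\big(t,c_t(z_{<t}),z_t\big),
	\]
	which is determined by $z_{\leq t}$. We use the labelling provided by the following lemma, whose proof is postponed.
	\begin{lemma}
		\label{lem:code}
		There is a labelling with $|\Sigma|\leq2^{2m}$ which has the following property. Let $j\in[J]$,
		$0\leq\ell\leq\ell_0$ and $1\leq s\leq T_{j-\ell}$, and let $\calA$ be a set of at most $m^4N_j$ sites. Then the
		words $z$ satisfying
		\begin{equation}
			\label{eq:rich}
			\big|\{t\in I_j:t>s,\ \gamma_t(z)\in\calA\}\big|\geq\eps_\ell N_j
		\end{equation}
		have fewer than $m^7$ different prefixes $z_{\leq s}$.
	\end{lemma}

	We can now define the instance. Each site with a step in $I_j$ is given its own group of $2^{J-j}$ elements. Each of
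	these elements is \emph{active}, that is $X_i=1$, with probability $2^{j-J}/K$. For a set $G$ of elements, let
	\[
		f(G)=\max_{z\in[K]^T}\sum_{t=1}^Tw_t\ind{\{G\text{ meets the group of }\gamma_t(z)\}}.
	\]
	Then $f\leq J$. Moreover, $f$ is XOS: it is the maximum of the additive functions obtained by choosing $z$ and one element
	in the group of each $\gamma_t(z)$. The number of probes is limited by
	\[
		r_0=\sum_{j=1}^JN_jK2^{J-j}=J2^Jm^4,
	\]
	and the number of elements is $|\Sigma|r_0\leq2^{3m}m^5\leq2^{4m}$.

	Consider the strategy which builds a word $z$ letter by letter. At step $t\in I_j$ it probes all $K2^{J-j}$ elements of
	the sites $(t,c_t(z_{<t}),a)$, $a\in[K]$. With probability at least $1-1/e$ one of them is active, and then $z_t$ is
	chosen so that the group of $\gamma_t(z)$ contains an active element. Otherwise $z_t=1$. This strategy makes $r_0$ probes,
	so
	\begin{equation}
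		\label{eq:ad}
		\Ad\geq(1-1/e)J.
	\end{equation}

	Next, fix a set $P$ of at most $r_0$ elements. We call a site \emph{lit} if its group contains an active element of $P$.
	The reward is the maximum over $z$ of the total weight of the steps $t$ at which $\gamma_t(z)$ is lit; we refer to this as
	the weight \emph{collected} by $z$. Sites are lit independently, each with probability at most $1/K$. The expected number
	of lit sites with steps in $I_j$ is at most $r_02^{j-J}/K=JN_j$. By Markov's inequality, the event
	\[
		H=\big\{\text{for each }j\in[J]\text{, at most }m^4N_j\text{ sites with steps in }I_j\text{ are lit}\big\}
	\]
	has probability at least $1-J^2m^{-4}\geq1-m^{-2}$.

	For $s\in[T]$, we say that a word $z$ is \emph{rich after} $s$ if there are $j\in[J]$ and $0\leq\ell\leq\ell_0$ with
	$s\leq T_{j-\ell}$ such that $z$ collects weight at least $\eps_\ell$ at the steps $t\in I_j$, $t>s$. Let
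	\[
		\calL_s=\{z_{\leq s}:z\text{ is rich after }s\}.
	\]
	By Lemma \ref{lem:code}, on $H$ we have $|\calL_s|\leq J(\ell_0+1)m^7\leq m^9$.
	\begin{claim}
		\label{clm:list}
		With probability at least $1-2m^{-2}$, for all $s\in[T]$, every prefix in $\calL_s$ collects weight at most $3/m$ at the
		steps $1,\ldots,s$.
	\end{claim}
	Indeed, the weight $Y$ collected by a fixed prefix of length $s$ is a sum of independent variables with values in
	$[0,1/N_1]$, and $\EE Y\leq J/K\leq1/m$. Since $e^a\leq1+(e-1)a$ on $[0,1]$,
	\[
		\PP(Y>3/m)\leq e^{-3N_1/m}\,\EE e^{N_1Y}\leq e^{-(4-e)N_1/m}\leq e^{-2m}.
	\]
	The variable $Y$ depends on the sites with steps at most $s$, while $\calL_s$ depends only on the sites with later
	steps. Conditioning on the latter, we see that the probability that $|\calL_s|\leq m^9$ and some member of $\calL_s$
	collects more than $3/m$ is at most $m^9e^{-2m}$. As $Tm^9e^{-2m}\leq m^{-2}$, the claim follows.

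	Suppose that the event in Claim \ref{clm:list} occurs, and let $z$ be any word. Let $s$ be the largest number such that
	$z$ is rich after $s$, and $s=0$ if there is none. No word is rich after $T$, so $s+1\in I_i$ for some $i\in[J]$. At the steps
	$1,\ldots,s$ the word $z$ collects at most $3/m$, and at the step $s+1$ it collects at most $1/N_1\leq1/m$. For $j\geq i$ and
	$\ell=\min\{j-i,\ell_0\}$ we have $s+1\leq T_{j-\ell}$. Since $z$ is not rich after $s+1$, it collects less than $\eps_\ell$ at
	the steps $t\in I_j$, $t>s+1$. Summing over $j$ and using \eqref{eq:eps}, we find that the reward is at most
	\[
		\frac4m+241\,\frac{\log_2m}{m}.
	\]
	The complementary event contributes at most $2Jm^{-2}\leq2/m$ to the expected reward. Since $P$ was arbitrary,
	\[
		\NA\leq247\,\frac{\log_2m}{m}.
	\]
	In view of \eqref{eq:ad}, the proposition is reduced to Lemma \ref{lem:code}.
\end{proof}

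\begin{proof}[Proof of Lemma \ref{lem:code}]
	For $0\leq\ell\leq\ell_0$, we set
	\[
		b_\ell=\Big\lceil\frac{m}{(\ell+1)^2}\Big\rceil,\qquad q_\ell=2^{b_\ell},\qquad
		\Sigma=[q_0]\times\cdots\times[q_{\ell_0}].
	\]
	Then $\sum_\ell b_\ell\leq\pi^2m/6+\ell_0+1\leq2m$. Moreover, since $\ell_0=O(\log m)$, we have $q_\ell\geq m^{20}$ for all
	$\ell$.

	For $t\in I_j$, let $d(t,\ell)=\min\{t-1,T_{j-\ell}\}$. To every $t$, every $\ell$, and every sequence in
	$[K]^{d(t,\ell)}$ we assign a uniformly distributed symbol from $[q_\ell]$, all these choices being independent. We write
	$c_t^\ell(z)$ for the symbol assigned to $t$, $\ell$ and $z_{\leq d(t,\ell)}$, and define
	\[
		c_t(z_{<t})=\big(c_t^0(z),\ldots,c_t^{\ell_0}(z)\big).
	\]
	Thus the symbol with $\ell=0$ sees the whole past, while for $\ell\geq1$ it sees only the first $j-\ell$ blocks.

	Let $L=m^7$. Fix $j$, $\ell$ and $s$ as in the statement, and words $z^1,\ldots,z^L$ with pairwise different prefixes of
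	length $s$. We count the repetitions among their symbols by
	\[
		D=\sum_{t\in I_j,\ t>s}\Big(L-\big|\{c_t^\ell(z^1),\ldots,c_t^\ell(z^L)\}\big|\Big).
	\]
	For these $t$ we have $d(t,\ell)\geq s$, so all symbols appearing in the sum are independent. If we reveal them one at a
	time, each is a repetition with conditional probability at most $L/q_\ell$. Therefore $D$ is stochastically dominated by a
	binomial variable with mean $L^2N_j/q_\ell$. Let $a=L\eps_\ell N_j/2$. By \eqref{eq:eps},
	$2eL/\eps_\ell\leq m^{10}\leq q_\ell^{1/2}$, and Chernoff's bound yields
	\[
		\PP(D\geq a)\leq\Big(\frac{eL^2N_j}{q_\ell\,a}\Big)^a
		=\Big(\frac{2eL}{\eps_\ell\,q_\ell}\Big)^a\leq q_\ell^{-a/2}\leq m^{-5LN_{j-\ell}}.
	\]
	In the last step we have used $\eps_\ell b_\ell\geq20\cdot2^{-\ell}\log_2m$ and $2^{-\ell}N_j=N_{j-\ell}$; note that
	$j-\ell\geq1$, because $T_{j-\ell}\geq s\geq1$.

	The variable $D$ depends on the words only through their prefixes of length $T_{j-\ell}$. The number of $L$-tuples of such
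	prefixes is
	\[
		K^{LT_{j-\ell}}\leq m^{4LN_{j-\ell}}.
	\]
	There are at most $J(\ell_0+1)T\leq m^42^{m+1}$ triples $(j,\ell,s)$, and $m^42^{m+1}m^{-L}<1$. Consequently, we can fix the
	symbols in such a way that
	\begin{equation}
		\label{eq:rep}
		D<L\eps_\ell N_j/2
	\end{equation}
	for all triples $(j,\ell,s)$ and all $L$-tuples of words with different prefixes of length $s$.

	Suppose that each word of such a tuple satisfies \eqref{eq:rich} for a set $\calA$ with $|\calA|\leq m^4N_j$. Words with
	different symbols $c_t^\ell$ pass through different sites at step $t$. Hence the number of indices $i$ with
	$\gamma_t(z^i)\in\calA$ is at most the number of sites in $\calA$ with step $t$, plus the $t$-th summand of $D$. Summing
	over $t$, by \eqref{eq:rep} and \eqref{eq:eps} we obtain
	\[
		L\eps_\ell N_j\leq|\calA|+D<m^4N_j+L\eps_\ell N_j/2\leq L\eps_\ell N_j.
	\]
	This contradiction proves the lemma.
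\end{proof}

Finally, let us derive \eqref{eq:lower}. Given a large $n$ and $(\log_2n)^6\leq r\leq n$, we take
\[
	m=\big\lfloor\tfrac14\log_2n\big\rfloor,\qquad J=\big\lfloor\tfrac16\log_2r\big\rfloor.
\]
Then $1\leq J\leq m$ and $J2^Jm^4\leq m^52^J\leq r^{5/6}r^{1/6}=r$. We add elements that are never active to the instance from
Proposition \ref{prop:lower}, so that it has exactly $n$ elements. Its adaptivity gap is at least
\[
	\frac{Jm}{400\log_2m}\geq c\,\kappa_n\log r
\]
for an absolute constant $c>0$. To obtain a monotone norm, we use the objective
\[
	F(u)=\max_{z\in[K]^T}\sum_{t=1}^Tw_t\max\big\{|u_i|:i\text{ is in the group of }\gamma_t(z)\big\}+\delta\sum_{i=1}^n|u_i|.
\]
On $\{0,1\}^n$ it differs from $f$ by at most $\delta n$. For small $\delta>0$ the gap is therefore at least half of the previous
one. This completes the proof of Theorem \ref{thm:B}.

\begin{remark}
	The deduction of \eqref{eq:upper} from Theorem \ref{thm:A} loses only absolute constants. Hence \eqref{eq:lower} with $r=n$
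	also shows that, as a function of $n$, the order $(\log n)^2/\log\log n$ of the constant in Theorem \ref{thm:A} cannot be
	improved.
\end{remark}

\end{document}
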